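\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large Aigner's majorization conjecture in quantitative group testing:\\
short proofs of the six-test threshold and of eventual sufficiency\par}
\vspace{8pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aigner conjectured that a star forest can be searched with $k$ adaptive
quantitative tests whenever its star sizes are weakly majorized by a canonical
partition of $3^k$. Karpelevitch showed that this holds for $k\le5$, fails for
every $k\ge6$, and holds for forests of at most $n$ stars once $k$ is large. We
give shorter proofs of all three statements, with every calculation displayed.
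The failure is a direct pigeonhole argument. Both positive statements follow
from one identity for colorings that separate consecutive stars. At five tests
it leaves two exceptional tails, which we split explicitly. At fixed $n$ it
permits an induction on the smallest star, which lowers the known starting
budget from $(n+1)^{6n}$ to $16^n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two items of a finite population are defective, and a test on a set of items
returns how many of the two it holds. Tests are chosen one at a time, with all
earlier answers known. In Aigner's formulation \cite{A86,A88}, the pairs that
may be defective are the edges of a graph $G$, and $M(G)$ is the number of tests
that an optimal strategy needs in the worst case.

For a partition $a=(a_1\ge a_2\ge\cdots)$, let $F(a)$ consist of vertex-disjoint
stars with $a_1,a_2,\ldots$ leaves. Aigner found a partition $N(k)$ of $3^k$,
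recalled in Section~\ref{sec:canon}, such that $M(F(a))\le k$ forces
$a\preceq_wN(k)$. This means that, for every $t$, the $t$ largest parts of $a$
sum to at most the $t$ largest parts of $N(k)$. He conjectured that the condition
also suffices \cite[after Proposition~3.25]{A88}. Karpelevitch
\cite[Theorem~1.1]{Kar26} determined the budgets at which it does.

\begin{theorem}[six-test threshold]\label{thm:main}
If $0\le k\le5$, then $M(F(a))\le k$ if and only if $a\preceq_wN(k)$. For every
$k\ge6$ there is a partition $a\preceq_wN(k)$ with $M(F(a))>k$.
\end{theorem}

He also proved the next statement, with $(n+1)^{6n}$ in place of $16^n$
\cite[Theorem~1.2]{Kar26}.

\begin{theorem}[eventual sufficiency]\label{thm:eventual}
If $a$ has at most $n$ parts and $k\ge16^n$, then $M(F(a))\le k$ if and only if
$a\preceq_wN(k)$.
\end{theorem}

We prove both theorems in full, assuming only the integral max-flow min-cut
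theorem. The computer-certified support bounds and the lookahead theorem of
\cite[Theorems~1.3 and~1.4]{Kar26} are not treated here.

The only earlier proofs we know are those of \cite{Kar26}. There the converse
uses two colorings of the stars at four tests and four at five. Their possible
failures are found by a dynamic program over the vertices of a polytope. It is
run for every pair of color counts, first on the whole polytope and then on
eleven families of tails. We replace these calculations by one identity,
Lemma~\ref{lem:identity}, and let the coloring depend on a single property of the
forest. Three types of inequality then need attention, and each takes a few
lines. For eventual sufficiency, \cite{Kar26} averages over random colorings and
realizes the average through Prouhet's partition and a Gray-code hierarchy. We
use alternating colors at every step and shrink the smallest star until it can
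be inserted greedily.

Several ingredients come from \cite{Kar26}, and we reprove each of them. They are
the allocation criterion (Lemma~B.3 there), the reduction to $2^k$ stars
(Lemmas~B.1 and~B.2), and the counterexamples $F_k$ themselves (Section~5.1).
Our columns of transcripts are the ranks of its Section~2.8, and our identity
refines the inequality for alternating colors in its Section~A.1. The plan of
changing the alternation near the eighth star and then repairing exceptional
tails is that of its Appendix~B. Lemma~\ref{lem:insert} extends a padding rule
from its Section~D.5.

Section~\ref{sec:tools} sets up the tools. Section~\ref{sec:eventual} proves
Theorem~\ref{thm:eventual}. Sections~\ref{sec:negative} and~\ref{sec:five} prove
the two halves of Theorem~\ref{thm:main}; they do not depend on
Section~\ref{sec:eventual}. Section~\ref{sec:open} lists two questions.

\section{Star forests and paired colorings}\label{sec:tools}

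We call the stars \emph{rows}, their sizes \emph{widths}, and a sum of widths a
\emph{mass}. Rows are listed by nonincreasing width, with zeros appended when
needed. We write $a(S)=\sum_{i\in S}a_i$, and $x^{[r]}$ stands for $r$ rows of
width $x$. At budget $k$, a forest is \emph{solvable} if $M(F(a))\le k$ and
\emph{majorized} if $a\preceq_wN(k)$. Deleting edges preserves solvability.

A \emph{cut} colors every row red or blue and splits its width into two
nonnegative integers, the \emph{mixed} piece and the \emph{pure} piece. Its three
\emph{children} are the forests of mixed pieces, of red pure pieces and of blue
pure pieces. Cuts describe tests. A star with its center outside the test is red
and can answer only 0 or 1. A star with its center inside is blue and can answer
only 1 or 2. The tested leaves determine how many edges answer 1, and any number
is possible. Thus a forest is solvable at budget $k\ge1$ exactly when some cut has
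three children solvable at budget $k-1$. A cut is \emph{compatible} if its
children are majorized at budget $k-1$.

\subsection{The canonical partition}\label{sec:canon}

The $t$th part of $N(k)$ and the sum of its first $t$ parts are
\[
 g_k(t)=\sum_{j:\,2^j\ge t}\binom kj,\qquad
 H_k(t)=\sum_{j\ge0}\binom kj\min(t,2^j).
\]
There are $2^k$ positive parts, and for $k\ge1$ the last half of them equal one.
For instance,
\[
 N(4)=(16,15,11^{[2]},5^{[4]},1^{[8]}),\qquad
 N(5)=(32,31,26^{[2]},16^{[4]},6^{[8]},1^{[16]}).
\]
When a budget $k\ge1$ is fixed, we abbreviate $H_{k-1}$ to $H$. Pascal's rule gives
\begin{equation}\label{eq:pascal}
 g_k(t)=g_{k-1}(t)+g_{k-1}(\lceil t/2\rceil),\qquad
 H_k(t)=H(t)+H(\lceil t/2\rceil)+H(\lfloor t/2\rfloor).
\end{equation}
For $u\le v$ of equal parity, comparing the terms of $H$ one at a time gives
\begin{equation}\label{eq:tent}
 2H\Bigl(\frac{u+v}2\Bigr)-H(u)-H(v)
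 =\sum_{j:\,u<2^j<v}\binom{k-1}j\min(2^j-u,\,v-2^j).
\end{equation}

For a majorized forest put $A(t)=a_1+\cdots+a_t$. Its \emph{slacks} are
$s(t)=H_k(t)-A(t)\ge0$, and its \emph{gaps} are $\Delta_t=a_t-a_{t+1}\ge0$. We
repeatedly use $s(t)-s(t-1)=g_k(t)-a_t$ and its consequences
\begin{equation}\label{eq:rows}
 a_t\ge g_k(t)-s(t),\qquad a_{t+1}\le g_k(t+1)+s(t).
\end{equation}

\subsection{Transcripts and the necessary bounds}\label{sec:necessary}

Extend a strategy by empty tests so that it always makes exactly $k$ tests.
Distinct edges then produce distinct answer words in $\{0,1,2\}^k$, and we say that
a star \emph{owns} the words of its edges. After a given sequence of answers, a
star cannot answer both 0 and 2. Hence:
\begin{equation}\label{eq:stable}
 \text{at the first position where two words of one star differ, one has the symbol 1.}
\end{equation}
For $J\subseteq\{1,\ldots,k\}$, the \emph{column} $J$ consists of the $2^{|J|}$ words
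with 0 or 2 at the positions in $J$ and 1 elsewhere. By \eqref{eq:stable}, a star
owns at most one word in each column. So $t$ stars own at most $\min(t,2^{|J|})$
words in column $J$, and at most $H_k(t)$ words in all. This is Aigner's
necessary condition, the ``only if'' part of both theorems.

\subsection{Integer allocation}

Suppose that row $i$ must place $a_i$ units into bins of given integer
capacities, using only bins open to it and at most one unit per bin. This is
possible if and only if every set $S$ of rows satisfies
\begin{equation}\label{eq:flow}
 a(S)\le\sum_{\text{bins }b}
 \min\bigl(\text{capacity of }b,\ \text{number of rows of $S$ to which $b$ is open}\bigr).
\end{equation}
This is the integral max-flow min-cut theorem \cite{FF57,G57} for the network with
an arc of capacity $a_i$ from the source to row $i$, unit arcs from rows to their
open bins, and an arc from each bin to the sink with that bin's capacity.

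Fix a coloring at budget $k\ge1$. If $S$ has $p$ rows of one color and $q$ of the
other, define its \emph{margin} by
\[
 \Gamma(S)=H(p)+H(q)+H(p+q)-a(S).
\]

\begin{lemma}[allocation]\label{lem:hall}
If every margin is nonnegative, the coloring extends to a compatible cut.
\end{lemma}

\begin{proof}
Give each child $\binom{k-1}j$ bins of capacity $2^j$, for every $j$. Open to each
row the mixed bins and the bins of its own color. Then \eqref{eq:flow} says
$\Gamma(S)\ge0$, so all units can be placed. The piece of a row in a child is the
number of units it places in that child's bins. Any $t$ rows put at most
$\min(t,2^j)$ units into a bin of capacity $2^j$, hence at most $H(t)$ into a child.
\end{proof}

\subsection{An identity for paired colorings}

A coloring is \emph{paired} if rows $t$ and $t+1$ have different colors for every
odd $t$. Among sets with given color counts, the margin is smallest for the
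\emph{leading set}, which takes the earliest rows of each color. If both counts
equal $p$, this set is $\{1,\ldots,2p\}$, and its margin is $s(2p)\ge0$ by
\eqref{eq:pascal}. Otherwise the counts are $p>q$. We then call a pair $(t,t+1)$,
with $t$ odd, \emph{reversed} if row $t+1$ has the color counted by $p$.

\begin{lemma}[margin identity]\label{lem:identity}
In a paired coloring of a majorized forest, let $S$ be a leading set with counts
$p>q$. Put $u=2q+1$ and $v=2p-1$. Then $2\Gamma(S)=U+\Lambda$, where
\begin{align*}
 U&=\sum_{j:\,u<2^j<v}\left[\binom{k-1}j\min(2^j-u,\,v-2^j)-\binom{k-1}{j-1}\right],\\
 \Lambda&=s(u)+s(v)+\sum_{\substack{u<t<v\\ t\text{ even}}}\Delta_t
 +2\sum_{\substack{u\le t\le v\\ (t,t+1)\text{ reversed}}}\Delta_t .
\end{align*}
\end{lemma}

\begin{proof}
If no pair is reversed, then $a(S)=A(u)+a_{u+2}+a_{u+4}+\cdots+a_v$. Thus
$A(u)+A(v)-2a(S)$ is the first sum of gaps in $\Lambda$. Reversing a pair $(t,t+1)$
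with $u\le t\le v$ lowers $a(S)$ by $\Delta_t$. In general, therefore,
$2a(S)=H_k(u)+H_k(v)-\Lambda$. By \eqref{eq:pascal},
\[
 2\Gamma(S)-\Lambda=\bigl[2H(p+q)-H(u)-H(v)\bigr]-\bigl[g_{k-1}(q+1)-g_{k-1}(p)\bigr].
\]
The first bracket is \eqref{eq:tent}. The second is the sum of $\binom{k-1}{j-1}$
over $q<2^{j-1}<p$, that is, over $u<2^j<v$.
\end{proof}

The term $U$ does not depend on the forest, and every term of $\Lambda$ is a
nonnegative integer. Along a run of reversed pairs all consecutive gaps occur in
$\Lambda$, so they telescope.

\section{Eventual sufficiency at fixed support}\label{sec:eventual}

We use induction on the number $n$ of rows. A last row of width at most $g_k(n)$
costs nothing. A wider one can pass its excess to the pure children, which have
fewer rows.

\subsection{Inserting a canonical row}

\begin{lemma}[insertion]\label{lem:insert}
A forest with at most $n-1$ rows that is solvable at budget $k$ remains solvable
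after adding a row of width at most $g_k(n)$.
\end{lemma}

\begin{proof}
We may take the width to be $g_k(n)$. Use induction on $k$, for all $n$ at once.
At $k=0$, either the new width is zero, or $n=1$ and the new forest is one edge.
For $k\ge1$, take the first cut of a strategy. Some color has at most
$\lceil n/2\rceil-1$ rows. Give the new row this color, the mixed piece $g_{k-1}(n)$
and the pure piece $g_{k-1}(\lceil n/2\rceil)$. These sum to $g_k(n)$ by
\eqref{eq:pascal}, and induction solves the two enlarged children.
\end{proof}

\subsection{Reducing the excess of the last row}

For $n\ge3$, define $m=2^j\ge2$ by $m<n\le2m$.

\begin{lemma}[excess reduction]\label{lem:drain}
Let $k\ge2j$. Suppose a majorized forest has $n$ rows and $a_n=g_k(n)+\varepsilon$,
where $0\le\varepsilon\le\binom kj$. Then it has a compatible cut, using both
colors, in which row $n$ has the mixed piece $g_{k-1}(n)+x$, where
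\[
 x=\max\left(\varepsilon-\binom{k-1}{j-1},\ \lfloor\varepsilon/2\rfloor\right).
\]
\end{lemma}

\begin{proof}
Put $\mu=\binom{k-1}j$ and $\beta=\binom{k-1}{j-1}$, so that $\beta\le\mu$ and
$\varepsilon\le\mu+\beta$. Let $y=\varepsilon-x=\min(\beta,\lceil\varepsilon/2\rceil)$.
Either $y=\beta$ and $x\le\mu$, or $x\le y$. In both cases $x-y\le\mu-\beta$, and
hence $x\le\mu$.

Color the first $n-1$ rows alternately, with odd rows red, and color row $n$ blue.
In the bins of Lemma~\ref{lem:hall}, place row $n$ first. It uses all mixed bins of
capacity at least $2m$ and $x$ of capacity $m$. It also uses all blue bins of
capacity at least $m$ and $y$ of capacity $m/2$. By \eqref{eq:pascal}, these are
$a_n$ units. At most $2m-1$ rows remain, and at most $m-1$ of them are blue. So only
the $x+y$ smaller bins change the right side of \eqref{eq:flow}. It suffices to
prove that each leading set $S$ of $p$ red and $q$ blue remaining rows satisfies
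\begin{equation}\label{eq:need}
 \Gamma(S)\ge x\,\mathbf 1_{p+q\ge m}+y\,\mathbf 1_{q\ge m/2}.
\end{equation}
For $m\le t<n$ we have $A(t)+a_n\le H_k(t+1)=H_k(t)+g_k(n)$, so $s(t)\ge\varepsilon$.

Suppose $p>q$, and apply Lemma~\ref{lem:identity}. Since $v<n\le2m$ and $k\ge2j$,
every summand of $U$ is nonnegative, so $\Gamma(S)\ge0$. If $q\ge m/2$, then
$2\Gamma(S)\ge s(u)+s(v)\ge2\varepsilon$. If $q<m/2$ and $p+q\ge m$, then $u<m<v$, and
$2\Gamma(S)\ge(\mu-\beta)+\varepsilon\ge2x$.

Suppose $p\le q$. Each blue row is at most the average of its pair, so
$2a(S)\le A(2p)+A(2q)$. By \eqref{eq:pascal},
\[
 2\Gamma(S)\ge s(2p)+s(2q)+T,\qquad T=2H(p+q)-H(2p)-H(2q)\ge0.
\]
This gives \eqref{eq:need} if $q<m/2$ or $p\ge m/2$. If $p<m/2\le q$, it gives
$\Gamma(S)\ge\lceil\varepsilon/2\rceil\ge y$. If in addition $p+q\ge m$, then
$2p<m<2q$. In that case $T\ge2\mu\ge\varepsilon$ by \eqref{eq:tent}, and
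$\Gamma(S)\ge\varepsilon$.
\end{proof}

\subsection{An explicit starting budget}

\begin{proof}[Proof of Theorem~\ref{thm:eventual}]
Majorization gives $a_1\le g_k(1)$ and $a_2\le\lfloor H_k(2)/2\rfloor=g_k(2)$. So
Lemma~\ref{lem:insert} settles $n\le2$ at every budget. Let $n\ge3$, assume the
theorem for $n-1$, and put $K=16^{n-1}$. Define
\[
 E_K=0,\qquad
 E_k=E_{k-1}+\min\left(E_{k-1}+1,\ \binom{k-1}{j-1}\right)\quad(k>K).
\]
Pascal's rule gives $E_k\le\binom kj$.

We claim that, for $k\ge K$, a majorized forest with at most $n$ rows is solvable if
its \emph{excess} $\varepsilon=a_n-g_k(n)$ is at most $E_k$. If $\varepsilon\le0$,
solve the first $n-1$ rows and apply Lemma~\ref{lem:insert}. Otherwise $k>K$, and
Lemma~\ref{lem:drain} gives a compatible cut with $x\le E_{k-1}$. Its pure children
have at most $n-1$ rows, so they are solvable. Its mixed child has excess at most
$x$, so the claim follows by induction on $k$.

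It remains to compare $E_k$ with the largest possible excess. Since
$2\binom{k-1}{j-1}\ge\binom k{j-1}$, induction gives
$E_k+1\ge\min\bigl(2^{k-K},\binom k{j-1}\bigr)$. For $k\ge2K$ we have $k\ge512$ and
$j\le\log_2k$, so $2^{k-K}\ge2^{k/2}\ge k^j\ge\binom k{j-1}$. Hence
$E_{k+1}=E_k+\binom k{j-1}$ for all $k\ge2K$. For $k\ge16K$ it follows that
\[
 E_k\ge\binom kj-\binom{2K}j\ge(1-8^{-j})\binom kj\ge\Bigl(1-\frac1{2n}\Bigr)\binom kj,
\]
using $8^j\ge4m\ge2n$. On the other hand, $na_n\le H_k(n)$, and
$\binom k{i-1}\le\frac1n\binom ki$ for $1\le i\le j$. As $m\le n-1$,
\[
 \varepsilon\le\frac1n\sum_{i\le j}2^i\binom ki
 \le\frac mn\binom kj\sum_{r\ge0}(2n)^{-r}
 =\frac{2m}{2n-1}\binom kj\le\Bigl(1-\frac1{2n}\Bigr)\binom kj .
\]
Thus the claim covers every majorized forest with at most $n$ rows when $k\ge16^n$.
\end{proof}

\section{The obstruction from six tests onward}\label{sec:negative}

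Let $k\ge6$, $m=2^{k-2}$ and $e=\binom k2$. Then $e\le m+1$, since $15\le17$ and
$k\le2^{k-2}$. The parts of $N(k)$ in positions $m,\ldots,2m$ are
$(k+1+e,(k+1)^{[m]})$. Spreading the surplus $e$ over different rows gives the forest
\[
 F_k=\bigl(g_k(1),\ldots,g_k(m-1),\ (k+2)^{[e]},\ (k+1)^{[m+1-e]}\bigr)
\]
of \cite[Section~5.1]{Kar26}. It is majorized, with $s(m-1)=s(2m)=0$. Its first
$m-1$ stars form the \emph{head} and the others the \emph{tail}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge6$]
Suppose $F_k$ is solvable. The count in Section~\ref{sec:necessary} is then an
equality in every column, both for the head and for the whole forest. This has two
consequences.
\begin{enumerate}
\item[(i)] Every star owns a word in each of the $k+1$ columns with $|J|\ge k-1$. So
a tail star owns at most one word in the other columns.
\item[(ii)] In each column with $|J|=k-2$, every head star owns a word, and the one
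remaining word is owned by a tail star.
\end{enumerate}
Consider only columns $J\supseteq\{1,\ldots,k-5\}$. By \eqref{eq:stable}, all words
that one star owns in these columns begin with the same $k-5$ symbols. Call this
string the \emph{label} of the star. There are $2^{k-5}$ possible labels. Each
begins 8 words of a column with $|J|=k-2$, and 16 words of a column with $|J|=k-1$.

By (ii), at most 8 head stars share a label. There are $8\cdot2^{k-5}-1$ head stars,
so some label $\pi$ belongs to exactly 7 of them. In each of the $\binom53=10$
columns with $|J|=k-2$, the eighth word beginning with $\pi$ is owned by a tail star.
These ten tail stars are distinct by (i). Hence at least 17 stars have label $\pi$.
But in a column with $|J|=k-1$, each of them must own one of only 16 words.
\end{proof}

\section{The converse through five tests}\label{sec:five}

\subsection{Reduction to full mass}

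\begin{lemma}[reduction]\label{lem:reduce}
Let $k\ge1$. If all majorized forests with mass $3^k$ and exactly $2^k$ positive rows
are solvable, then all majorized forests are solvable.
\end{lemma}

\begin{proof}
Since $H_k$ increases strictly until it reaches $3^k$, we can append rows of width
one up to mass $3^k$ and keep majorization. There are then at least $2^k$ rows. If
there are more, merge the two smallest, of widths $x\ge y$. A strategy for the merged
forest solves the original one, by treating the two centers alike. It remains to
show that merging preserves majorization.

Suppose that $t$ rows of the merged forest have mass greater than $H_k(t)$. Then
$t<2^k$, and the merged row is among them. The other $t-1$ have mass at most
$H_k(t-1)$, so $x+y>g_k(t)$ and $x\ge(g_k(t)+1)/2$. At least $2^k-t$ rows lie outside
the set, each of width at least $x$. Their mass is less than the sum of the last
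$2^k-t$ parts of $N(k)$. But those parts are at most $g_k(t)$, and at least half of
them equal one. Their average is thus at most $(g_k(t)+1)/2\le x$, a contradiction.
\end{proof}

At budget zero, a majorized forest has at most one edge. By induction on $k$, it now
suffices to find a compatible cut of every majorized forest with mass $3^k$ and $2^k$
positive rows, for $1\le k\le5$. Fix such a forest.

\subsection{The coloring and its possible failures}

Divide the rows, as far as they exist, into the blocks
\[
 B_1=\{1,\ldots,8\},\qquad B_2=\{9,\ldots,16\},\qquad B_3=\{17,\ldots,32\}.
\]
For $k=5$, call the forest \emph{nearly tight} if $s(t)\le1$ for some $9\le t\le15$.
We use the paired coloring in which the odd rows are
\begin{center}
red in $B_1$,\qquad blue in $B_2$,\qquad red in $B_3$ if the forest is nearly tight, and blue otherwise.
\end{center}
For a given leading set, each block has all its pairs reversed or none. Exactly one of
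$B_1,B_2$ is reversed. The block $B_3$ agrees with $B_1$ in the nearly tight case, and
with $B_2$ otherwise.

A \emph{failure} is a leading set with negative margin. Margins are integers, so
Lemma~\ref{lem:identity} gives $0\le\Lambda\le-U-2$ at a failure. We have $v<2^k$. In
terms of the positive odd number $\tau=\min(2^j-u,v-2^j)$, the possible summands of
$U$ are as follows; there are none for $k=1$.
\[
\begin{array}{c|cccc}
 2^j&2&4&8&16\\ \hline
 k=2&\tau-1\\
 k=3&2\tau-1&\tau-2\\
 k=4&3\tau-1&3\tau-3&\tau-3\\
 k=5&4\tau-1&6\tau-4&4\tau-6&\tau-4
\end{array}
\]
If $v<16$, then $U\ge-2$, and equality requires the summand at 8. Let $v>16$. For $u>16$
the sum is empty, and for $8<u<16$ it is $\min(16-u,v-16)-4$. For $u=7$ it is
$\min(9,v-16)-6$. For $u\le5$ the summand at 8 is at least 6, so $U>0$. Every failure
therefore has one of three types:
\begin{enumerate}
\item[(a)] $u<8<v<16$ and $\Lambda=0$;
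\item[(b)] $k=5$, $8<u<16<v$ and $\Lambda\le1$, where $u=15$ or $v=17$;
\item[(c)] $k=5$ and $u=7$, with either $v=17$ and $\Lambda\le3$, or $v=19$ and $\Lambda\le1$.
\end{enumerate}

\begin{lemma}[the first sixteen rows]\label{lem:sixteen}
Type \textup{(a)} does not occur. Hence all subsets of $B_1\cup B_2$ have nonnegative
margin.
\end{lemma}

\begin{proof}
In type (a), $s(u)=s(v)=0$ and every gap occurring in $\Lambda$ vanishes. Note that
$g_k(8)>g_k(9)$. If $B_1$ is reversed, then $a_9=a_u\ge g_k(u)$ by \eqref{eq:rows}. So
$a_i\ge g_k(i)$ for $u<i\le9$, strictly at $i=9$, and $s(9)<s(u)=0$. If $B_2$ is reversed,
then $a_8=a_{v+1}\le g_k(v+1)$. So $a_i\le g_k(i)$ for $8\le i\le v$, strictly at $i=8$,
and $s(v)>s(7)\ge0$. Both conclusions are impossible.
\end{proof}

With Lemma~\ref{lem:hall}, this settles $k\le4$. From now on $k=5$.

\subsection{The two exceptional tails}

\begin{lemma}[exceptional tails]\label{lem:tails}
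If there is a failure, then one of the following holds:
\[
\begin{array}{lll}
 \textup{(E1)}& s(15)=0,& (a_{16},\ldots,a_{32})=(2^{[5]},1^{[12]});\\[2pt]
 \textup{(E2)}& s(12)=0,& (a_{13},\ldots,a_{32})=(5^{[5]},1^{[15]}).
\end{array}
\]
\end{lemma}

\begin{proof}
We begin with two facts about a nearly tight forest. Let $s(t)\le1$ with $9\le t\le15$.
First,
\begin{equation}\label{eq:tight}
 a_8\ge8,\qquad a_{17}\le5.
\end{equation}
Indeed, $a_8\le7$ would give $s(t)\ge9-(t-8)\ge2$, and $a_{17}\ge6$ would give
$s(17)\le s(t)-5<0$. Second,
\begin{equation}\label{eq:finish}
 a_{17}=5,\quad s(17)=0,\quad\Delta_{13}=0\qquad\Longrightarrow\qquad\text{(E2)}.
\end{equation}
Here $s(16)=4$, so rows $t+1,\ldots,16$ raise the slack by at least three. Such a row
raises it only if its width is five, and then by one. Thus $a_{14}=5$, so $a_{13}=5$ and
$s(12)=0$. The last fifteen rows have mass fifteen, which proves \eqref{eq:finish}.

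\smallskip\noindent\emph{Type} (b). Since $s(u)\le1$, the forest is nearly tight, and
exactly one of $B_2,B_3$ is reversed. If it is $B_3$, then \eqref{eq:rows} gives
\[
 1\ge\Lambda\ge s(u)+s(v)+a_{16}-a_{v+1}\ge s(u)+a_{16}-1.
\]
Full mass gives $\sum_{i\ge16}(a_i-1)=5+s(15)$, so $a_{16}\ge2$. Hence $a_{16}=2$ and
$s(u)=0$. Now $s(17)=s(15)+7-a_{16}-a_{17}\ge3$, so $v\ne17$ and $u=15$. This is (E1).
If instead $B_2$ is reversed, then
\[
 1\ge\Lambda\ge s(u)+s(v)+a_u-a_{17}\ge s(v)+6-a_{17}.
\]
By \eqref{eq:tight}, $a_{17}=5$ and $s(v)=0$. Now $s(15)=s(17)+a_{16}+a_{17}-7\ge3$, so
$u\le13$ and $v=17$. Finally $2\Delta_{13}\le\Lambda\le1$, and \eqref{eq:finish} gives (E2).

\smallskip\noindent\emph{Type} (c). If $B_1$ were reversed, then
$3\ge\Lambda\ge s(7)+a_7-a_9\ge16-a_9$. This would give $a_8\ge a_9\ge13$ and
$s(9)\le3+22-26<0$. So $B_2$ is reversed. If the forest were not nearly tight, $B_3$ would
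be reversed too, and
\[
 3\ge\Lambda\ge s(v)+a_8-a_{v+1}\ge a_8-1.
\]
Then all rows from the eighth on would have width at most four, giving
$s(v)\ge12+8\cdot2-3\cdot3>\Lambda$. So the forest is nearly tight, and \eqref{eq:tight}
gives
\[
 3\ge\Lambda\ge s(v)+(a_8-a_{17})+\Delta_{13}\ge3.
\]
Thus $v=17$, $s(17)=0$, $a_{17}=5$ and $\Delta_{13}=0$. Again \eqref{eq:finish} gives (E2).
\end{proof}

\subsection{Cutting the exceptional forests}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\le5$]
By Lemmas~\ref{lem:hall} and~\ref{lem:tails}, only (E1) and (E2) remain. We cut the displayed
tail and the preceding rows, called the head, separately. Suppose a majorized child has at
most $t$ head pieces, and its tail pieces are weakly majorized by the parts of $N(4)$ after the
$t$th. Then the whole child is majorized. Indeed, $r\le t$ head pieces and $r'$ tail pieces have
mass at most $H(r)+H(t+r')-H(t)\le H(r+r')$, since $H=H_4$ is concave.

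In (E1), the head has seven red rows and eight blue rows. It has a compatible cut with these
colors by Lemmas~\ref{lem:sixteen} and~\ref{lem:hall}. Split one tail row of width two into a
mixed piece 1 and a blue piece 1. Send the other four, and five unit rows, entirely to the red
child. Send the last seven unit rows to the blue child. The mixed, red and blue tail pieces satisfy
\[
 (1)\preceq_w(1),\qquad (2^{[4]},1^{[5]})\preceq_w(5,1^{[8]}),\qquad (1^{[8]})\preceq_w(1^{[8]}).
\]
The right sides are the parts of $N(4)$ after positions 15, 7 and 8, as required.

In (E2), recolor row 12 blue. The head then has the five red rows $1,3,5,7,10$ and seven blue
rows. Among its subsets with given color counts, a heaviest one can avoid row 12 unless it contains
all seven blue rows. Subsets avoiding row 12 are covered by Lemma~\ref{lem:sixteen}. So take all
blue rows and the first $q$ red rows. This set has mass $203-R_q$, where $R_q$ is the mass of the
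last $5-q$ red rows. Each red row is followed by at most two blue rows before the next red row or
the end of the head. Hence $3R_q$ is at least the mass of all head rows from the first omitted red
row on. Since $s(12)=0$, that mass is at least its value in $N(5)$. The comparison is
\[
\begin{array}{r|cccccc}
 q&0&1&2&3&4&5\\ \hline
 \text{lower bound for }3R_q&203&140&88&56&18&0\\
 203-H(7)-H(q)-H(7+q)&67&46&30&18&6&0
\end{array}
\]
The integer $R_q$ is always at least the bottom entry, so the margins are nonnegative and the head
has a compatible cut. Split four tail rows of width five into a mixed piece 1 and a red piece 4, and
send seven unit rows to the red child. Send the fifth row of width five and the last eight unit rows
to the blue child. The mixed, red and blue tail pieces satisfy
\[
 (1^{[4]})\preceq_w(1^{[4]}),\qquad (4^{[4]},1^{[7]})\preceq_w(5^{[3]},1^{[8]}),\qquad
 (5,1^{[8]})\preceq_w(5,1^{[8]}).
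\]
The right sides are the parts of $N(4)$ after positions 12, 5 and 7. So both exceptional families
have compatible cuts, and the proof is complete.
\end{proof}

\section{Open questions}\label{sec:open}

The induction in Section~\ref{sec:eventual} loses a constant factor in the budget for each row.
Conjecture~6.1 of \cite{Kar26} would imply that $2\log_2n+O(1)$ is already a valid starting budget.
Can the excesses of several rows be reduced together, to give at least a bound polynomial in $n$?

Lemma~\ref{lem:identity} holds at every budget. It may also be useful for the converse through
twenty-nine stars in \cite[Theorem~1.3]{Kar26}, whose proof uses computer certificates. We do not
know whether that bound has a proof as short as the one in Section~\ref{sec:five}.

\end{document}
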